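# A short proof of the Dong–Nagatomo classification of irreducible $M(1)^+$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dong and Nagatomo that determines the Zhu algebra and the irreducible modules of the rank one free boson orbifold $M(1)^+$. Pairing the factors of one quartic monomial in two ways shows that the annihilator of the top levels of the modules $M(1,\lambda)$ has dimension at most three in the Zhu algebra. Three known modules attain this bound, and the theorem follows. The same identity determines the Zhu algebra in every rank.

## 1. Introduction

Let $V=M(1)^+$ be the even subalgebra of the rank one Heisenberg vertex operator algebra, and let $A(V)$ be its Zhu algebra. Notation is recalled in Section 2. Put
$$\omega=\tfrac12h(-1)^2,\qquad J=h(-1)^4-2h(-3)h(-1)+\tfrac32h(-2)^2,$$
and define three polynomials in $\mathbb C[\xi,\eta]$:
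$$f=\eta+\xi-4\xi^2,\qquad g=70\eta+908\xi^2-515\xi+27,\qquad q=(\xi-1)(\xi-\tfrac1{16})(\xi-\tfrac9{16}).$$

**Theorem 1** (Dong–Nagatomo [DN1, Theorems 4.4 and 4.5]).

(a) *The assignment $\xi\mapsto[\omega]$, $\eta\mapsto[J]$ induces an isomorphism $\mathbb C[\xi,\eta]/(fg,fq)\cong A(V)$.*

(b) *The modules*
$$M(1)^\pm,\qquad M(1)(\theta)^\pm,\qquad M(1,\lambda)\cong M(1,-\lambda)\quad(\lambda\ne0)$$
*form a complete list of inequivalent irreducible admissible $V$-modules. In particular, every irreducible admissible $V$-module is ordinary.*

### Previous work

The only complete proof I know is the original one. It has four steps.

1. It quotes from Dong–Griess [DG] the Virasoro decomposition of $V$ and the fact that $\omega$ and $J$ generate $V$.
2. It proves a PBW-type theorem for the modes of $\omega$ and $J$. Nested inductions then show that $[\omega]$ and $[J]$ generate $A(V)$.
3. It finds a relation of weight 8 by solving a linear system in eight unknowns.
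4. It proves that a relation of weight 10 exists by computing the rank of a $22\times22$ matrix.

Linshaw's invariant-theoretic method [L] gives another route to the generators (see Lian–Linshaw [LL, Theorem 7.2]), but generation alone does not replace steps 3 and 4. Yamskulna [Y] computes with $V$ modulo the $C_2$-subspace of a lattice orbifold, using steps 2 and 4 and a further $12\times12$ determinant. Riesen [R] recently proved general finiteness theorems for $C_2$-algebras of finite group orbifolds. These do not supply the sharp bound needed here.

Dong and Nagatomo extended (b) to higher rank in a separate paper [DN2], which builds on [DN1]. They note there that they do not determine the Zhu algebra completely.

### What is new

We replace all four steps by one elementary lemma (Lemma 3) and a dimension count. The proof uses no Virasoro representation theory, no generation or PBW theorem, and no machine computation. The generators, commutativity and relations of $A(V)$ all come out at the end. No result of [DN1], [DN2] or [DG] is assumed.

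With a few more lines, the argument also gives the following.

**Theorem 2.** *For the Heisenberg vertex operator algebra of any rank $d\geq1$,*
$$A(M(1)^+)\cong\mathbb C[\lambda_1,\dots,\lambda_d]^{\rm even}\times\operatorname{Mat}_d(\mathbb C)\times\mathbb C\times\operatorname{Mat}_d(\mathbb C),$$
*and Theorem 1(b) holds with $\lambda\in\mathbb C^d\setminus\{0\}$.*

The classification in Theorem 2 is the main result of [DN2]. I have not found the product decomposition for $d\ge2$ in the literature.

The techniques have precedents. Evaluation on known top levels is from [DN1]. The three-term sign argument in Step 1 of Lemma 3 occurs, for distinct bosons, in [DN2, §4.1]. Comparing products of quadratic fields with the same leading term is the source of Linshaw's decoupling relations [L]. Abe uses related calculations modulo $C_2$ for other orbifolds [A1, §3.3], [A2, §4.2]. The point here is that a single such comparison gives a bound that is exactly attained.

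## 2. Setting

We quote only the construction of the Fock modules and Zhu's theorem.

### Fock modules [FLM]

Consider the polynomial rings
$$M(1,\lambda)=\mathbb C[h(-1),h(-2),\dots],\qquad M(1)(\theta)=\mathbb C[h(-\tfrac12),h(-\tfrac32),\dots].$$
For $r>0$, let $h(-r)$ act by multiplication and let $h(r)=r\,\partial/\partial h(-r)$. On $M(1,\lambda)$ let $h(0)=\lambda$. Write $M(1)=M(1,0)$. A superscript $+$ or $-$ denotes the even or odd polynomials. We use the coordinates
$$x_a=a!\,h(-a-1),\qquad \partial_a=\partial/\partial x_a\qquad(a\geq0)$$
on $M(1)$. Thus $x_a$ has *degree* 1 and *weight* $a+1$, and
$$\omega=\tfrac12x_0^2,\qquad J=x_0^4-x_0x_2+\tfrac32x_1^2.$$

On each Fock space put $h(z)=\sum_r h(r)z^{-r-1}$. Its $a$-th derivative is
$$h^{(a)}(z)=\sum_r p_a(r)h(r)z^{-r-a-1},\qquad p_a(r)=(-1)^a(r+1)\cdots(r+a).$$
Define $W(v,z)$, linearly in $v$, by the normally ordered products
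$$W(x_{a_1}\cdots x_{a_k},z)={:}\,h^{(a_1)}(z)\cdots h^{(a_k)}(z)\,{:}\,.$$
The vertex operators $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$ are $W(v,z)$ on $M(1,\lambda)$ and $W(e^{\Delta_z}v,z)$ on $M(1)(\theta)$, where
$$\Delta_z=\sum_{m,n\ge0}c_{mn}h(m)h(n)z^{-m-n},\qquad \sum_{m,n\ge0} c_{mn}s^mt^n=-\log\frac{\sqrt{1+s}+\sqrt{1+t}}2 .$$

These formulas make $V=M(1)^+$ a vertex operator algebra, and they make the spaces in Theorem 1(b) ordinary $V$-modules. The translation operator $T$ of $V$ is the derivation with $Tx_a=x_{a+1}$. It satisfies $(Tu)_{(-1)}=u_{(-2)}$.

### Zhu's theorem [Z], [DLM]

The algebra $A(V)$ is $V/O(V)$, where $O(V)$ is spanned by the vectors
$$u_{(-2)}v+\sum_{i\geq1}\binom{\operatorname{wt}u}{i}u_{(i-2)}v\qquad(u,v\in V\text{ homogeneous}).\tag{1}$$
It is associative and unital. It acts on the top level of each admissible (that is, $\mathbb N$-graded) module by $[v]\mapsto o(v)=v_{(\operatorname{wt}v-1)}$. Taking top levels gives a bijection from isomorphism classes of irreducible admissible $V$-modules to isomorphism classes of simple $A(V)$-modules.

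## 3. The upper bound

**Lemma 3.** *As a vector space, $A(V)$ is spanned by the classes of*
$$x_0^{2k}\quad(k\geq0),\qquad x_0x_2,\qquad x_0x_4,\qquad x_0x_6.$$

*Proof.* Let $C=C_2(V)$ be the span of all $u_{(-2)}v=(Tu)_{(-1)}v$ with $u,v\in V$. It is graded by weight, and taking $v=1$ shows that it contains $TV$. By (1), each homogeneous vector of $C$ is congruent modulo $O(V)$ to a sum of vectors of smaller weight. By induction on weight, it therefore suffices to show that the listed vectors span $V/C$.

On $M(1)$ we have $h(c+1)=(c+1)!\,\partial_c$, so
$$h^{(a)}(z)=\sum_{k\geq0}x_{a+k}\frac{z^k}{k!}+(-1)^a\sum_{c\geq0}(a+c+1)!\,z^{-a-c-2}\,\partial_c .$$
Taking the constant term of ${:}\,h^{(a)}(z)h^{(b)}(z)\,{:}$ gives
$$(x_ax_b)_{(-1)}=x_ax_b+\sum_{c\geq0}\left(\frac{(-1)^a}{a+c+2}+\frac{(-1)^b}{b+c+2}\right)x_{a+b+c+2}\,\partial_c.\tag{2}$$
The first term raises degree by two, and the sum preserves degree.

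*Step 1: monomials of degree at least four.* For an even monomial $v$, the vector $(T(x_ax_b))_{(-1)}v$ lies in $C$. By (2),
$$x_{a+1}x_b\,v\sim-x_ax_{b+1}\,v,$$
where $\sim$ means congruence modulo $C$ and even polynomials of smaller degree. For an odd monomial $w$, apply this three times:
$$x_{a+1}x_bx_c\,w\sim-x_ax_{b+1}x_c\,w\sim x_ax_bx_{c+1}\,w\sim-x_{a+1}x_bx_c\,w.$$
Hence every monomial of degree $2k\geq4$ other than $x_0^{2k}$ is $\sim0$. By induction on degree, $V/C$ is spanned by the $x_0^{2k}$ and the quadratic monomials.

*Step 2: quadratic monomials.* Since $T(x_ax_b)=x_{a+1}x_b+x_ax_{b+1}$,
$$x_ax_b\equiv(-1)^ax_0x_{a+b}\pmod{TV}.\tag{3}$$
Interchanging $a$ and $b$ shows that $x_ax_b\in TV$ when $a+b$ is odd. So only the $x_0x_m$ with $m$ even remain.

In particular $x_0x_1$ and $x_2x_1$ lie in $TV$. The following two vectors, computed from (2), therefore lie in $C$:
$$\begin{aligned}
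(x_0x_1)_{(-1)}(x_2x_n)&=x_0x_1x_2x_n+\left(\tfrac14-\tfrac15\right)x_5x_n+\left(\tfrac1{n+2}-\tfrac1{n+3}\right)x_2x_{n+3},\\
(x_2x_1)_{(-1)}(x_0x_n)&=x_0x_1x_2x_n+\left(\tfrac14-\tfrac13\right)x_5x_n+\left(\tfrac1{n+4}-\tfrac1{n+3}\right)x_0x_{n+5}.
\end{aligned}\tag{4}$$
Subtracting and using (3), we get
$$\left(\frac2{(n+2)(n+4)}-\frac2{15}\right)x_0x_{n+5}\in C.$$
The coefficient is nonzero for $n\geq2$. Thus $x_0x_m\in C$ for all $m\geq7$. ∎

## 4. The known modules

The facts in this section are known. We prove them to keep the paper self-contained.

**Lemma 4.** *The modules listed in Theorem 1(b) are irreducible.*

*Proof.* Let $N$ be a submodule and let $w\in N$. The modes of $Y(x_ax_0,z)$ and $W(x_ax_0,z)$ differ by scalars. Hence
$$\sum_{r+s=k}p_a(r)\,{:}\,h(r)h(s)\,{:}\,w\in N\qquad(a\geq0,\ k\in\mathbb Z).$$
For fixed $k$, only finitely many of the vectors ${:}\,h(r)h(s)\,{:}\,w$ are nonzero. The $p_a$ span all polynomials in $r$, so by interpolation each of these vectors lies in $N$. Thus $N$ is stable under every product of an even number of operators $h(r)$.

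By differentiating and then multiplying, a suitable product of the $h(r)$ takes a given nonzero polynomial to a nonzero multiple of any given monomial. In $M(1)^\pm$ and $M(1)(\theta)^\pm$ the number of factors is necessarily even. In $M(1,\lambda)$ it can be made even by inserting $h(0)=\lambda\neq0$. ∎

We next compute the action of $A(V)$ on the top levels, all of which are one-dimensional.

On the top level of $M(1,\lambda)$ only $h(0)$ contributes to $o(v)$. So $o(v)$ is the scalar obtained from $v$ by substituting $x_a\mapsto(-1)^aa!\,\lambda$. Letting $\lambda$ vary gives an algebra homomorphism
$$\pi:A(V)\to\mathbb C[\lambda^2],\qquad \pi[x_0^{2k}]=\lambda^{2k}.\tag{5}$$

The top levels of $M(1)^-$, $M(1)(\theta)^+$ and $M(1)(\theta)^-$ give characters $\chi_1,\chi_2,\chi_3$ of $A(V)$. They are spanned, respectively, by
$$e_1=h(-1),\qquad e_0=1,\qquad e_{1/2}=h(-\tfrac12).$$
Let $o_W(v)$ be the weight-preserving mode of $W(v,z)$, extended linearly in $v$. Then
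$$o_W(x_ax_b)\,e_r=r\bigl(p_a(r)p_b(-r)+p_a(-r)p_b(r)\bigr)e_r .$$
For $x_0^2$, $x_0x_2$ and $x_1^2$ these eigenvalues are
$$2r,\qquad 2r(r^2+2),\qquad 2r(1-r^2).\tag{6}$$
Also $o_W(x_0^4)e_r=0$: a nonzero term could contain at most one annihilation operator, so it would raise the degree and could not lie in $\mathbb Ce_r$. Therefore $o_W(\omega)$ and $o_W(J)$ act on $e_r$ by $r$ and $-5r^3-r$.

On $M(1)^-$ we have $o=o_W$. On $M(1)(\theta)$ we have $o(v)=o_W(e^{\Delta}v)$, where
$$\Delta=\Delta_1=\tfrac1{16}\partial_0^2-\tfrac18\partial_0\partial_1+\tfrac{15}{64}\partial_0\partial_2+\tfrac9{128}\partial_1^2+\cdots\tag{7}$$
and the omitted terms lower weight by more than four. This gives
$$e^\Delta\omega=\omega+\tfrac1{16},\qquad e^\Delta J=J+\tfrac34x_0^2+\left(\tfrac3{64}-\tfrac{15}{64}+\tfrac{27}{128}\right)=J+\tfrac32\omega+\tfrac3{128}.$$
Put $F=f([\omega],[J])=[J]+[\omega]-4[\omega]^2$. We obtain the following values.

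| | $\pi$ | $\chi_1$ | $\chi_2$ | $\chi_3$ |
|---|---|---|---|---|
| $[\omega]$ | $\lambda^2/2$ | $1$ | $1/16$ | $9/16$ |
| $[J]$ | $\lambda^4-\lambda^2/2$ | $-6$ | $3/128$ | $-45/128$ |
| $F$ | $0$ | $-9$ | $9/128$ | $-135/128$ |

## 5. Proof of Theorem 1

Let $K=\ker\pi$. By (5), $\pi$ maps the span of the $[x_0^{2k}]$ isomorphically onto $\mathbb C[\lambda^2]$. By Lemma 3 this span has codimension at most three, so
$$\dim K\leq3.$$

The elements $F$, $[\omega]F$ and $[\omega]^2F$ lie in $K$. Their images under $\chi=(\chi_1,\chi_2,\chi_3)$ are linearly independent, because the $\chi_i(F)$ are nonzero and the $\chi_i[\omega]$ are distinct. So they form a basis of $K$, and $\chi:K\to\mathbb C^3$ is bijective. It follows that
$$(\pi,\chi):A(V)\longrightarrow\mathbb C[\lambda^2]\times\mathbb C^3\tag{8}$$
is an isomorphism of algebras, and that $A(V)$ has the basis
$$[\omega]^k\quad(k\geq0),\qquad F,\qquad[\omega]F,\qquad[\omega]^2F.\tag{9}$$

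**(a)** By (8), $A(V)$ is commutative. Substitution shows that $g$ and $q$ both vanish at the three points
$$(1,-6),\qquad\left(\tfrac1{16},\tfrac3{128}\right),\qquad\left(\tfrac9{16},-\tfrac{45}{128}\right).$$
Since also $\pi(F)=0$, the injectivity of (8) shows that $fg$ and $fq$ vanish at $([\omega],[J])$. We therefore have a homomorphism $\mathbb C[\xi,\eta]/(fg,fq)\to A(V)$.

The polynomial $fg$ is quadratic in $\eta$ with leading coefficient $70$. Division by it reduces any polynomial to the form $\alpha(\xi)+\beta(\xi)f$, and modulo $fq$ we may take $\deg\beta\leq2$. So the quotient is spanned by the $\xi^k$ together with $f,\xi f,\xi^2f$. These elements map to the basis (9), so the homomorphism is bijective.

**(b)** By (8), the simple $A(V)$-modules, listed without repetition, are $\chi_1,\chi_2,\chi_3$ and the evaluations of $\pi$ at the points $\lambda^2\in\mathbb C$. The first three are the top levels of $M(1)^-$ and $M(1)(\theta)^\pm$. Evaluation at $\lambda^2\neq0$ is the top level of both $M(1,\lambda)$ and $M(1,-\lambda)$. Evaluation at $0$ is the top level of $M(1)^+$. All these modules are ordinary, and they are irreducible by Lemma 4. Zhu's bijection gives (b). ∎

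## 6. Arbitrary rank: proof of Theorem 2

This section is not needed for Theorem 1. Now let $V=M(1)^+$ be built from $d$ orthonormal bosons $h^1,\dots,h^d$, with variables $x_a^i$. The Fock spaces are tensor products of rank one Fock spaces, with $h^i(0)=\lambda_i$ on $M(1,\lambda)$, and $\Delta$ is the sum of the rank one operators. The construction does not depend on the orthonormal basis.

*The upper bound.* Step 1 of Lemma 3 is unchanged, since $(x_a^ix_b^j)_{(-1)}$ is still multiplication by $x_a^ix_b^j$ plus an operator that preserves degree. As in (3), $x_a^ix_b^j\equiv(-1)^ax_0^ix_{a+b}^j$ modulo $TV$. So $V/C$ is spanned by the even polynomials in $x_0^1,\dots,x_0^d$ and the $x_0^ix_m^j$ with $i\leq j$ and $m\geq1$. For $i=j$, Step 2 leaves only $m=2,4,6$.

For $i\neq j$, write $x=x^i$ and $y=x^j$. Replace the factor $x_n$ in (4) by $y_n$. The last term of each line disappears, and subtraction gives $\frac2{15}x_5y_n\in C$ for all $n\geq0$. Hence
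$$x_0y_m\in C\qquad(m\geq5).$$
Applying this to the orthonormal pair $(h^i\pm h^j)/\sqrt2$ gives $(x_0+y_0)(x_6-y_6)\in C$. Since $x_6y_0\equiv x_0y_6$, we get $x_0x_6\equiv y_0y_6\pmod C$.

Thus $V/C$, and hence $A(V)$, is spanned by the even polynomials in the $x_0^i$ together with
$$4\binom d2+2d+1=2d^2+1$$
further vectors. As before, the substitution $x_a^i\mapsto(-1)^aa!\,\lambda_i$ defines a surjective homomorphism $\pi:A(V)\to\mathbb C[\lambda_1,\dots,\lambda_d]^{\rm even}$, and its kernel $K$ satisfies $\dim K\leq2d^2+1$.

*The bound is attained.* The proof of Lemma 4 applies with $x_a^ix_0^j$ in place of $x_ax_0$. So the top levels of $M(1)^-$, $M(1)(\theta)^+$ and $M(1)(\theta)^-$ are simple $A(V)$-modules, of dimensions $d$, $1$ and $d$.

Let $H=(x_0^1)^2-(x_1^1)^2$, so that $[H]\in K$. By (6), $o_W(H)$ acts on $h^1(-r)$ by $2r^3$. It kills $1$ and the $h^j(-r)$ with $j\neq1$. By (7), $e^\Delta H=H-\frac1{64}$. The largest eigenvalues of $[H]$ on the three top levels are therefore
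$$2,\qquad-\tfrac1{64},\qquad\tfrac{15}{64}.$$
Hence these simple modules are pairwise non-isomorphic, and $K$ acts nontrivially on each.

By the density theorem, $A(V)$ maps onto $B=\operatorname{Mat}_d(\mathbb C)\times\mathbb C\times\operatorname{Mat}_d(\mathbb C)$. The image of $K$ is an ideal with nonzero projection to each simple factor, so it is all of $B$. Since $\dim B=2d^2+1$, the map $K\to B$ is bijective. Therefore
$$A(V)\cong\mathbb C[\lambda_1,\dots,\lambda_d]^{\rm even}\times B.$$
The maximal ideals of the first factor correspond to the orbits $\{\pm\lambda\}$ in $\mathbb C^d$. The classification now follows from Zhu's bijection, as in Section 5. ∎
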